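\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\ini}{in}

\begin{document}

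\title{Failure of coherence in infinitely many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Oka's coherence theorem is false on every infinite-dimensional
Banach space, and that rings of formal power series in infinitely many variables
over a field are not coherent. In both settings the failure is exhibited by one
explicit ideal with three generators. From this ideal we also obtain a finitely
defined analytic germ whose ideal is not finitely generated, a hypersurface whose
normalization is not finite, and a linear equation with holomorphic coefficients
that has a formal solution but no convergent one.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide whether the coherence theorems of Oka and
Cartan remain valid for finitely many power series in infinitely many variables.

A ring is \emph{coherent} if its finitely generated ideals are finitely
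presented. This is the finiteness condition one can still hope for when a ring is
not Noetherian, and polynomial rings in any number of variables over a field
satisfy it. We study the following rings, where $k$ is a field and $\Lambda$ is
an infinite set:
\begin{enumerate}
\item[(a)] the completion of $k[x_\lambda\mid\lambda\in\Lambda]$ at the ideal
generated by the variables, which consists of the series whose homogeneous
components are polynomials;
\item[(b)] the ring of all formal series in the $x_\lambda$, which for countable
$\Lambda$ is the ring of arithmetic functions under Dirichlet convolution;
\item[(c)] the ring $\cO_{E,0}$ of germs of holomorphic functions at the origin
of an infinite-dimensional complex Banach space $E$, in which case $k=\CC$.
\end{enumerate}

Much of the finite-dimensional theory extends to these rings. The first two are
Krull domains \cite{Gil69}, and the second is factorial \cite{CE59,CE63}. In the
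first, the ideals defined in finitely many variables have good finiteness
properties \cite{CdFD22}. For the third, Ramis proved the Weierstrass theorems,
factoriality, and a Nullstellensatz for germs defined by finitely many equations
\cite{Ram70}; see also \cite{Maz84}. Lempert and Patyi developed a sheaf theory
on Banach spaces in which cohesive sheaves take the place of coherent ones
\cite{LP07}.

The solution of Stillman's conjecture \cite{AH20} gives further reason to expect
coherence. Erman, Sam, and Snowden showed that, for $k$ perfect and $\Lambda$
countable, the series of bounded degree in the ring (b) form a polynomial ring
\cite{ESS19}. These series therefore form a coherent ring, even though each of
them may involve infinitely many variables. We know of no earlier answer to the
question of coherence for any of the rings (a), (b), (c). Our main theorem
answers it negatively in all three cases. In its statement $x_1,x_2,\dots$ are
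distinct variables, or suitable linear forms in case (c).

\begin{introtheorem}\label{t:A}
Let $A$ be one of the rings \textup{(a)}, \textup{(b)}, \textup{(c)}, and let
$I=(x_1^2,x_2^4,h)$, where
\[
h=x_1x_3^4+x_2^3x_4^4+x_2^2x_3^3x_5^4+x_2^2x_3^2x_4^3x_6^4+\cdots.
\]
\begin{enumerate}
\item The ideal $I$ is not finitely presented. In particular, $A$ is not
coherent.
\item For every $n\ge2$, the prime $(x_1,\dots,x_n)$ is associated to $A/I$. In
particular, $I$ has no primary decomposition and has infinite flat dimension.
\end{enumerate}
\end{introtheorem}

Thus the structure sheaf of an infinite-dimensional Banach space is never
coherent, in contrast with Oka's theorem \cite{Oka50}. In cases (b) and (c) no
smaller number of generators would do, since in a factorial ring the relations
between two elements are generated by a single one.

The other two coherence theorems of the classical theory concern the ideal sheaf
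of an analytic set and its normalization \cite{Car50,Oka51}. In infinite
dimension they are only plausible for sets defined by finitely many equations.
Both fail for such sets, already at the level of stalks.

\begin{introtheorem}\label{t:B}
Each of the rings \textup{(a)}, \textup{(b)}, \textup{(c)} contains a prime ideal
$\fp$ which is not finitely generated, is the radical of an ideal with four
generators, and is minimal over a regular sequence of length two. In case
\textup{(c)}, $\fp$ is the ideal of all germs vanishing on an analytic set
defined by four equations.
\end{introtheorem}

\begin{introtheorem}\label{t:C}
Let $A$ be one of the rings \textup{(a)}, \textup{(b)}, \textup{(c)}, and assume
that $\operatorname{char}k\ne2$. There is a prime element $F\in A$ such that the
normalization of $A/(F)$ is not a finite $A$-module.
\end{introtheorem}

In finite dimension, ideals of holomorphic germs are closed, and formal solutions
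of analytic equations can be approximated by convergent ones \cite{Art68}. A
change in the coefficients of $h$ shows that these properties are lost as well.

\begin{introtheorem}\label{t:D}
Let $E$ be an infinite-dimensional complex Banach space. There are
$f_1,f_2,f_3,\phi\in\cO_{E,0}$ such that the equation
\[
f_1y_1+f_2y_2+f_3y_3=\phi
\]
has a formal solution, and a convergent solution on every finite-dimensional
linear subspace of $E$, but has no solution in $\cO_{E,0}$. Moreover, near the
origin $\phi$ is a uniform limit of polynomials belonging to $(f_1,f_2,f_3)$.
\end{introtheorem}

Ideals with three generators and arbitrarily large projective dimension were
found by Burch and by Kohn \cite{Bur68,Koh72}. We use the well-known example
$(a^2,b^2,ac+bd)\subset k[a,b,c,d]$, in whose quotient $ab$ is a socle element.
It belongs to the family studied in \cite{McC11}, and nested variants in finitely
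many variables appear in \cite{BMN11}. We replace $b,c,d$ by the generators of a
second copy of the same ideal, and repeat indefinitely. The limit is
self-similar: its first Koszul homology maps onto a copy of itself and loses a
minimal generator along the way. Theorem~\ref{t:B} is then obtained by passing to
a generic link, in the sense of \cite{HU85}.

Section~\ref{s:rings} fixes notation and recalls the two results we need from the
literature. The ideal is constructed in Section~\ref{s:ideal}. Radicals,
normalization, and convergence are treated in the next three sections. The last
section has two applications, one of which shows that a finitely generated ideal
need not have a finitely generated initial ideal.

Theorem~\ref{t:A} combines Theorems~\ref{t:noncoherent} and~\ref{t:ass}.
Theorem~\ref{t:B} combines Theorem~\ref{t:prime} and
Proposition~\ref{p:vanishing}. Theorems~\ref{t:C} and~\ref{t:D} follow from
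Theorems~\ref{t:normalization} and~\ref{t:divergent}, respectively.

\section{Rings of power series and of holomorphic germs}\label{s:rings}

Throughout the paper, $A$ is one of the rings (a), (b), (c). It is a local domain
with residue field $k$. The order, that is, the degree of the lowest nonzero
homogeneous component, is a valuation on $A$. In this section we introduce a
common language for the three cases.

\begin{definition}
We fix a sequence $u,v,x_1,x_2,\dots$ of elements of $A$, called
\emph{coordinates}. In cases (a) and (b) they are distinct variables. In case (c)
they are continuous linear forms of norm one. Each of these forms comes with a
\emph{dual vector} in $E$, on which it takes the value $1$ and the other
coordinates vanish. The dual vector of $x_n$ is denoted by $e_n$; note that
$\|e_n\|\ge1$.
\end{definition}

\begin{remark}
Coordinates exist in case (c). If finitely many have been chosen, pick a nonzero
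vector $e$ in their common kernel. It is not in the span of the earlier dual
vectors, so the Hahn--Banach theorem gives a form of norm one vanishing on that
span but not on $e$. It remains to rescale $e$.
\end{remark}

We say that an element of $A$ is \emph{independent} of a coordinate $t$ if it
does not involve $t$ or, in case (c), if it is invariant under small translations
along the dual vector of $t$. These elements form a ring $A'$ of the same kind as
$A$, which contains the other coordinates, and
\[
A=A'\oplus tA.
\]
In particular $t$ is a prime element. The partial derivative $\partial_t$ is a
derivation of $A$ vanishing on $A'$.

Let $A_n\subset A$ be the ring of elements independent of $x_1,\dots,x_{n-1}$,
and let $\fm_n$ be its maximal ideal. Thus $A_1=A$, and
\begin{equation}\label{eq:split}
A_n=A_{n+1}\oplus x_nA_n .
\end{equation}
We regard $A_{n+1}$-modules as $A_n$-modules through the identification
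$A_{n+1}=A_n/(x_n)$.

For a finite set $S$ of coordinates, \emph{restriction to $S$} is the local
homomorphism $A\to k[[S]]$ that sets all other variables equal to zero. In case
(c), it restricts a germ to the span of the dual vectors of $S$ and takes the
Taylor series.

\begin{proposition}\label{p:known}
Let $t$ be a coordinate and $A'\subset A$ the ring of elements independent of
$t$.
\begin{enumerate}
\item Let $F\in A'[t]$ be \emph{distinguished}, that is, monic with all other
coefficients in the maximal ideal. Then $A'[t]/(F)\to A/(F)$ is an isomorphism.
\item $A$ is a Krull domain.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion is Weierstrass division. In cases (a) and (b) we have
$A=A'[[t]]$ with $A'$ complete for the filtration by order, and the usual proof
applies; compare \cite[Section~5]{CdFD22}. In these two cases the second
assertion is proved in \cite{Gil69}. In case (c), Weierstrass division and the
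factoriality of $A$ are proved in \cite{Ram70}.
\end{proof}

The proposition applies equally to each $A_n$. It will be used only in
Sections~\ref{s:radical} and~\ref{s:normalization}.

\section{A self-similar ideal}\label{s:ideal}

Fix nonzero constants $\ep_1,\ep_2,\ldots\in k$, with $|\ep_n|\le1$ in case (c).
The choice $\ep_n=1$ is sufficient everywhere except in
Section~\ref{s:divergent}.

\begin{definition}
For $n\ge1$ we set
\[
h_n:=\sum_{m\ge n}\ep_m\Big(\prod_{i=n+1}^{m}x_i^2\Big)x_mx_{m+2}^4,
\qquad
I_n:=(x_n^2,\,x_{n+1}^4,\,h_n)\subset A_n .
\]
We write $h:=h_1$ and $I:=I_1$.
\end{definition}

The term of index $m$ has degree $5+2(m-n)$. Hence $h_n$ is a well-defined
nonzero element of $A_n$; in case (c) the series converges uniformly on every
ball of radius less than one about the origin. We will repeatedly use the
following observation:
\begin{equation}\label{eq:vanish}
\text{$h_n$ restricts to zero on any finite set of coordinates containing no
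$x_i$ with $i\ge n+2$.}
\end{equation}

When $n$ is fixed, we abbreviate
\[
a:=x_n,\qquad b:=x_{n+1}^2,\qquad c:=\ep_nx_{n+2}^4,\qquad d:=h_{n+1}.
\]
Then $b,c,d\in A_{n+1}$, and the self-similarity is expressed by
\[
h_n=ac+bd,\qquad I_n=(a^2,b^2,ac+bd)A_n,\qquad I_{n+1}=(b,c,d)A_{n+1}.
\]
All our results rest on the next lemma, which turns a linear equation over $A_n$
into one over $A_{n+1}$.

\begin{lemma}\label{l:key}
Let $y\in A_n$ and $\psi\in A_{n+1}$. Then $h_ny\equiv a\psi$ modulo
$(a^2,b^2)A_n$ if and only if there are $p,q\in A_{n+1}$ such that
\[
y\equiv bp+aq \pmod{a^2A_n}
\qquad\text{and}\qquad
b(cp+dq)\equiv\psi \pmod{b^2A_{n+1}}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:split}, the ring $A_n/(a^2)$ is free over $A_{n+1}$ with basis
$1,a$. Write $y\equiv p_0+aq$ in this basis. Then
\[
h_ny\equiv bdp_0+a(cp_0+bdq)\pmod{a^2}.
\]
So the first congruence of the statement amounts to the two conditions
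\[
bdp_0\in(b^2),\qquad cp_0+bdq-\psi\in(b^2)
\]
in $A_{n+1}$. The prime element $x_{n+1}$ does not divide $d$, because
$d\equiv x_{n+2}^2h_{n+2}$ modulo $x_{n+1}$. The first condition therefore says
that $p_0=bp$ for some $p\in A_{n+1}$. Substituting in the second gives the
lemma.
\end{proof}

\begin{theorem}\label{t:noncoherent}
The ideal $((x_1^2,x_2^4):h)$ of $A$ is not finitely generated. Consequently, $I$
is not finitely presented.
\end{theorem}

\begin{proof}
For every $n$, let
\[
J_n:=((x_n^2,x_{n+1}^4):h_n)\subset A_n,
\qquad
H_n:=J_n/(x_n^2,x_{n+1}^4).
\]
By Lemma~\ref{l:key} with $\psi=0$,
\begin{equation}\label{eq:J}
J_n=a^2A_n+\{\,bp+aq\mid p,q\in A_{n+1},\ cp+dq\in bA_{n+1}\,\}.
\end{equation}
The elements $q$ occurring here are exactly those of $((b,c):d)=J_{n+1}$. Taking
the coefficient $q$ of $a$ thus defines a surjection
\[
\theta_n\colon H_n\to H_{n+1}.
\]
This map is $A_n$-linear. Indeed, if $r\equiv r_0+ar_1$ modulo $a^2$ with
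$r_0,r_1\in A_{n+1}$, then the coefficient of $a$ in $r(bp+aq)$ is $r_0q+r_1bp$,
and $b$ is one of the two elements that are factored out in $H_{n+1}$. For the
same reason, the class of $ab\in J_n$ lies in the kernel of $\theta_n$.

We claim that this class is not in $\fm_nH_n$. Formula \eqref{eq:J} shows first
that $J_n\subset\fm_n$ for all $n$. Since $q\in J_{n+1}$ and $b\in\fm_n^2$, it
then shows that $J_n\subset\fm_n^2$ for all $n$. Next, restrict the relation
$cp+dq\in(b)$ to the coordinate $x_{n+2}$. Both $b$ and $d$ restrict to zero, by
\eqref{eq:vanish}, whereas $c$ does not. Hence $p$ is not a unit. It follows that
$bp$ and $aq$ belong to $\fm_n^3$, and so
\[
\fm_nJ_n+(a^2,b^2)\subset(a^2)+\fm_n^4 .
\]
Restricting to $\{x_n,x_{n+1}\}$, we see that $ab=x_nx_{n+1}^2$ is not in the
right-hand side. This proves the claim.

We obtain an infinite sequence of surjections of $k$-vector spaces
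\[
H_1/\fm_1H_1\to H_2/\fm_2H_2\to H_3/\fm_3H_3\to\cdots,
\]
none of which is injective. The first space is therefore infinite-dimensional,
and $J_1$ is not finitely generated. Finally, the module of relations among
$x_1^2,x_2^4,h$ maps onto $J_1$ by projection to the last entry, so it is not
finitely generated either.
\end{proof}

\begin{corollary}\label{c:link}
Let $f,g\in A$ be a regular sequence with $(f,g,h)=I$. Then $((f,g):h)$ is not
finitely generated.
\end{corollary}

\begin{proof}
Otherwise both ends of the exact sequence
\[
0\to(f,g)\to I\to A/((f,g):h)\to0
\]
would be finitely presented, and so would be $I$.
\end{proof}

\begin{theorem}\label{t:ass}
For every $n\ge2$, the prime $(x_1,\dots,x_n)$ is the annihilator of an element
of $A/I$. Consequently, $I$ is not a finite intersection of primary ideals, and
it has infinite flat dimension.
\end{theorem}

\begin{proof}
Fix $n\ge1$ and let $\psi\in A_{n+1}$. By Lemma~\ref{l:key},
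\begin{equation}\label{eq:colon}
a\psi\in I_n\quad\Longleftrightarrow\quad\psi\in bI_{n+1}.
\end{equation}
Since also $a\cdot ab\in I_n$, multiplication by $ab$ is an injective
$A_n$-linear map $A_{n+1}/I_{n+1}\to A_n/I_n$. Composing such maps, we embed
every $A_n/I_n$ in $A/I$ as an $A$-module.

Consider $\xi:=x_nx_{n+1}c\in A_n$. Its class in $A_n/I_n$ is killed by $x_n$,
and it is killed by $x_{n+1}$ because of \eqref{eq:colon}. Suppose that
$r\xi\in I_n$ with $r\in A_{n+2}$. Then \eqref{eq:colon} shows that $x_{n+1}^2$
divides $rx_{n+1}c$. As $rc$ is independent of $x_{n+1}$, this forces $r=0$.
Since $A_n=A_{n+2}\oplus(x_n,x_{n+1})A_n$, the annihilator of the class of $\xi$
is $(x_n,x_{n+1})$. Its image in $A/I$ has annihilator $(x_1,\dots,x_{n+1})$.
This proves the first assertion.

An ideal with a primary decomposition has only finitely many primes of the form
$(I:y)$, by \cite[Theorem~4.5]{AM69}. As for the flat dimension,
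$x_1,\dots,x_n$ is a regular sequence. Its Koszul complex identifies
$\Tor_n^A(A/I,A/(x_1,\dots,x_n))$ with the submodule of $A/I$ killed by
$x_1,\dots,x_n$, which is nonzero for all $n\ge2$.
\end{proof}

\section{Radical ideals}\label{s:radical}

In this section and the next, the letters $a,b,c,d$ refer to $n=1$. Explicitly,
\[
a=x_1,\qquad b=x_2^2,\qquad c=\ep_1x_3^4,\qquad d=\ep_2x_2x_4^4+x_3^2h_3,
\qquad h=ac+bd.
\]
We now bring in the two remaining coordinates, and set
\[
f:=a^2+uh,\qquad g:=b^2+vh.
\]
Note that $(f,g,h)=I$. The polynomial $f=a^2+uc\,a+ubd$ is distinguished in
$a=x_1$. By Proposition~\ref{p:known}, the ring
\[
B:=A/(f)=A_2[a]/(f)
\]
is free over $A_2$ with basis $1,a$. We denote by $y\mapsto\bar y$ its
$A_2$-linear involution $a\mapsto-uc-a$, and put $\Tr(y):=y+\bar y$ and
$\Nm(y):=y\bar y$. From $\Tr(a)=-uc$ and $\Nm(a)=ubd$ we get
\begin{equation}\label{eq:norms}
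\Tr(h)=2bd-uc^2,\qquad\Nm(h)=b^2d^2,\qquad\Nm(g)=b^2Q,
\end{equation}
where $Q$ is the first of the two elements
\[
Q:=(b+vd)^2-uvc^2,\qquad Q':=(a+uc)^2-uvd^2 .
\]

\begin{theorem}\label{t:prime}
The sequence $f,g$ is regular, and $\fp:=((f,g):h)$ is a minimal prime of
$(f,g)$. It is the radical of $(f,g,Q,Q')$, and it is not finitely generated.
\end{theorem}

The proof uses the following lemma.

\begin{lemma}\label{l:Q}
The element $Q$ is prime in $A_2$, and it divides none of $b,c,v$.
\end{lemma}

\begin{proof}
We have $Q=(x_2^2+\alpha x_2+\beta)^2-uvc^2$, where $\alpha=\ep_2vx_4^4$ and
$\beta=vx_3^2h_3$. This is a distinguished polynomial of degree four in $x_2$
over $A_3$. Hence $A_2/(Q)$ is free over $A_3$ with basis $1,x_2,x_2^2,x_2^3$.
The second assertion follows, and for the first it suffices to show that $Q$ is
irreducible over $\Frac(A_3)$.

For $y\in A_3$, let $\omega(y)$ be the order of the element obtained from $y$ by
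substituting $u^2$ for $u$. This is a discrete valuation, and
\[
\omega(\alpha)=5,\qquad\omega(\beta)=8,\qquad\omega(uvc^2)=11 .
\]
The coefficients of $x_2^3,x_2^2,x_2$ in $Q$ have values at least $5,8,13$, and
the constant term has value $11$. By the Newton polygon, every root of $Q$ has
value $11/4$. Thus $Q$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:prime}]
Since $g\bar g=b^2Q$ is a nonzero element of $A_2$, both $g$ and $\bar g$ are
nonzerodivisors in $B$. So $f,g$ is a regular sequence, and $\fp$ is not finitely
generated by Corollary~\ref{c:link}.

Let $L:=\Frac(A_2/(Q))$. Make the substitution
\begin{equation}\label{eq:a}
a=-\frac{b(b+vd)}{vc}
\end{equation}
in $L$, where $(b+vd)^2=uvc^2$. It gives
\[
h=-\frac{b^2}{v},\qquad a^2=\frac{ub^2}{v},\qquad a+uc=\frac{d(b+vd)}{c},
\]
and hence $f=g=Q'=0$ and $h\ne0$. In particular it defines a homomorphism
$\pi\colon A\to B\to L$, whose kernel contains $\fp$ and $(f,g,Q,Q')$.

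We show that $\ker\pi\subset\fp$. Let $y=p+qa\in B$, with $p,q\in A_2$, be killed
by $\pi$. This means that $Q$ divides
\begin{equation}\label{eq:r}
r:=vcp-b(b+vd)q .
\end{equation}
As $g=b(b+vd)+vca$, we have $vcy=qg+r$. Multiplying by $\bar g$ gives
$vcy\bar g\in QB$. By Lemma~\ref{l:Q} and the freeness of $B$, it follows that
$y\bar g\in QB$. On the other hand, \eqref{eq:norms} gives
\[
h\bar g=b^2h+v\Nm(h)=b^2(h+vd^2).
\]
Therefore $hy\bar g$ lies in $QB\cap b^2B=b^2QB=g\bar gB$. Canceling $\bar g$, we
get $hy\in gB$, as required. Thus $\fp=\ker\pi$ is prime. It is minimal over
$(f,g)$, because $h\notin\fp$ and every prime that contains $(f,g)$ but not $h$
contains $\fp$.

It remains to prove that every prime $\fq$ containing $f,g,Q,Q'$ contains $\fp$.
We may assume that $h\in\fq$, so that $a,b\in\fq$. The ring $A/\fp$ is an
integral extension of $A_2/(Q)$. Hence there is a prime $\fq'\supset\fp$ with
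$\fq'\cap A_2=\fq\cap A_2$. Since $a$ and $Q'$ are in $\fq$, this intersection
contains $u^2c^2-uvd^2$, and it also contains $b$. Modulo $\fq'$, the equations
$f=0$ and $Q'=0$ therefore become
\[
a^2+uca=0,\qquad a^2+2uca=0 .
\]
They imply $a^2=0$, so $a\in\fq'$. Now $\fq$ and $\fq'$ both contain $x_1$ and
have the same intersection with $A_2$. By \eqref{eq:split}, they are equal.
\end{proof}

In the analytic case, the geometric meaning of $\fp$ is a special case of the
Nullstellensatz of \cite{Ram70}. It can also be checked directly.

\begin{proposition}\label{p:vanishing}
In case \textup{(c)}, $\fp$ is the ideal of all germs vanishing on the germ of
\[
V:=\{f=g=Q=Q'=0\}.
\]
\end{proposition}

\begin{proof}
The elements of $\fp$ vanish on $V$ by Theorem~\ref{t:prime}. Conversely, let $y$
vanish on $V$. After division by $f$ we may assume that $y=p+qa$ with
$p,q\in A_2$. Define $r$ by \eqref{eq:r}.

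Take a point of the hyperplane $x_1=0$, close to the origin, at which $Q=0$ and
$vc\ne0$. Giving $x_1$ the value \eqref{eq:a} produces a point of $V$. This point
is close to the origin too, since that value is a root of the distinguished
polynomial $f$. Hence $r$ vanishes at the given point. Thus $vcr$ vanishes on the
germ of $\{Q=0\}$.

The remainder of $vcr$ upon division by $Q$ has degree less than four in $x_2$.
It has four distinct roots wherever the discriminant of $Q$ is nonzero. The
discriminant is a nonzero germ, because $Q$ is irreducible over $\Frac(A_3)$. So
the remainder is zero. By Lemma~\ref{l:Q} we get $r\in(Q)$, that is,
$y\in\ker\pi=\fp$.
\end{proof}

\section{Normalization}\label{s:normalization}

We keep the notation of the previous section and assume that
$\operatorname{char}k\ne2$. The goal is to realize one of the ideals of
Corollary~\ref{c:link} as an eigenspace in a double cover of $B$. Let
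\[
s:=b^4+vh^2\in B,\qquad F(T):=T^4-\Tr(s)T^2+\Nm(s)\in A_2[T].
\]

\begin{theorem}\label{t:normalization}
The ring $A/(F(x_1))$ is a domain, and its normalization is not a finite
$A$-module.
\end{theorem}

By an \emph{essential valuation} of a Krull domain we mean the normalized
valuation $\nu$ at a prime of height one. Every derivation $\partial$ of the
domain extends to the valuation ring of $\nu$. Hence it satisfies
\begin{equation}\label{eq:der}
\nu(\partial y)\ge\nu(y)-1 .
\end{equation}

\begin{lemma}\label{l:B}
The ring $B$ is a Krull domain.
\end{lemma}

\begin{proof}
The discriminant of $f$ is $u\delta$, where $\delta:=uc^2-4bd$. Let $\nu$ be an
essential valuation of $A_2$, and suppose that $\nu(\delta)\ge2$. Since
$\partial_u\delta=c^2$, inequality \eqref{eq:der} shows that $\nu$ is the
$x_3$-adic valuation. This is impossible, as $\delta\equiv-4\ep_2x_2^3x_4^4$
modulo $x_3$. Moreover $u$ does not divide $\delta$. Therefore
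$\nu(u\delta)\le1$ for all $\nu$, with equality for the $u$-adic valuation.

It follows that $u\delta$ is not a square. If $p+q\sqrt{u\delta}$ is integral
over $A_2$, with $p,q\in\Frac(A_2)$, then $p$ and $q^2u\delta$ are in $A_2$, and
hence so is $q$. Thus $B=A_2[\sqrt{u\delta}]$ is the integral closure of a Krull
domain in a finite extension of its fraction field. Such a ring is a Krull domain
\cite[Chapter~VII, Section~1.8]{Bou72}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:normalization}]
Let $K:=\Frac(B)$. By \eqref{eq:norms},
\[
\Nm(s)=b^4G,\qquad G:=b^4+v\big((2bd-uc^2)^2-2b^2d^2\big)+v^2d^4 .
\]
Both $b$ and $d$ restrict to zero on $\{u,v,x_3\}$. So $G$ restricts to
$vu^2c^4$, which is not a square. As $A_2$ is integrally closed, $\Nm(s)$ is not
a square in $\Frac(A_2)$, and hence $s$ is not a square in $K$. Furthermore
$s\notin\Frac(A_2)$, since the coefficient of $a$ in $s$ is $vc\Tr(h)\ne0$.

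Thus $z:=\sqrt s$ generates the field $K(z)$ over $\Frac(A_2)$, and its minimal
polynomial is $F$. This polynomial is distinguished, so
$A/(F(x_1))\simeq A_2[z]$ is a domain. Its normalization is the integral closure
of $B$ in $K(z)$, namely
\[
B\oplus Mz,\qquad\text{where }M:=\{\,r\in K\mid r^2s\in B\,\}.
\]
If the normalization were finite over $A$, it would be finite over $A_2$, and $M$
would be a finite $B$-module.

We now compute $M$. Let $\nu$ be an essential valuation of $B$, and set
$m:=\min\{\nu(b^2),\nu(h)\}$. Clearly $\nu(s)\ge2m$. Since $f$ is independent of
$v$, the derivation $\partial_v$ acts on $B$. We have
\[
h^2=\partial_vs,\qquad b^4=s-v\,\partial_vs,
\]
and so \eqref{eq:der} gives $2m\ge\nu(s)-1$. Hence $\nu(s)$ equals $2m$ or
$2m+1$. In either case, $\nu(r^2s)\ge0$ if and only if $\nu(r)\ge-m$. By
Lemma~\ref{l:B} we conclude that
\[
M=\{\,r\in K\mid rb^2\in B\text{ and }rh\in B\,\}.
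\]
Multiplication by $b^2$ identifies this module with $((f,b^2):h)/(f)$. The
sequence $f,b^2$ is regular and $(f,b^2,h)=I$. By Corollary~\ref{c:link}, $M$ is
not finitely generated.
\end{proof}

\section{Formal and convergent solutions}\label{s:divergent}

In this section $A=\cO_{E,0}$. A \emph{formal series} on $E$ is a formal sum of
continuous homogeneous polynomials, one in each degree. We choose the constants
of Section~\ref{s:ideal} as follows:
\[
R_n:=\|e_1\|+\dots+\|e_{n+1}\|,\qquad\ep_n:=(nR_n)^{-(n+1)}.
\]
For $n\ge1$, let
\[
\phi_n:=\sum_{m\ge n}\Big(\prod_{i=n}^{m-1}x_ix_{i+1}^2\Big)x_{m+1}^4\in A_n .
\]
These series converge uniformly on the ball of radius $1/2$, and they satisfy
\begin{equation}\label{eq:phi}
\phi_n=x_{n+1}^4+x_nx_{n+1}^2\,\phi_{n+1}.
\end{equation}

\begin{theorem}\label{t:divergent}
The partial sums of $\phi_1$ belong to $I$. The germ $\phi_1$ belongs to the
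ideal generated by $I$ in the ring of formal series on $E$, and its restriction
to any finite-dimensional linear subspace $W\subset E$ belongs to $I\cO_{W,0}$.
However, $\phi_1\notin I$.
\end{theorem}

\begin{proof}
For any $n$, in the notation of Section~\ref{s:ideal}, we have
\[
ab\cdot b=a\cdot b^2,\qquad ab\cdot c=b\cdot h_n-d\cdot b^2,\qquad
ab\cdot d=a\cdot h_n-c\cdot a^2 .
\]
Hence $x_nx_{n+1}^2I_{n+1}\subset\fm_nI_n$. As $x_{m+1}^4\in I_m$, the term of
index $m$ in $\phi_1$ lies in $\fm_1^{m-1}I$. This proves the first assertion.
Writing each term as a combination of the three generators, with coefficients of
order at least $m-1$, and summing over $m$, we obtain the second. We also see
that $\phi_1\in I+\fm_1^m$ for all $m$. The third assertion then follows from
Krull's intersection theorem in $\cO_{W,0}$.

Suppose now that $\phi_1\in I$, and choose $y_1\in A$ with $h_1y_1\equiv\phi_1$
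modulo $(x_1^2,x_2^4)$. We construct recursively $y_n\in A_n$ such that
\[
h_ny_n\equiv\phi_n\pmod{(x_n^2,x_{n+1}^4)}.
\]
Given $y_n$, formula \eqref{eq:phi} allows us to apply Lemma~\ref{l:key} with
$\psi=x_{n+1}^2\phi_{n+1}$. We obtain $p_n,y_{n+1}\in A_{n+1}$ with
\begin{align}
y_n&\equiv x_{n+1}^2p_n+x_ny_{n+1}\pmod{x_n^2},\label{eq:y}\\
\phi_{n+1}&\equiv\ep_nx_{n+2}^4p_n+h_{n+1}y_{n+1}\pmod{x_{n+1}^2}.\label{eq:p}
\end{align}
By \eqref{eq:p}, the element $y_{n+1}$ has the required property.

Restrict \eqref{eq:p} to the coordinate $x_{n+2}$. Then $h_{n+1}$ becomes zero by
\eqref{eq:vanish}, and $\phi_{n+1}$ becomes $x_{n+2}^4$ by \eqref{eq:phi}. Hence
$p_n(0)=1/\ep_n$. By \eqref{eq:y}, the germ $y_{i+1}$ is the coefficient of $x_i$
in $y_i$, and setting $x_n=0$ in $y_n$ gives $x_{n+1}^2p_n$. It follows that the
monomial $t_1\cdots t_{n-1}t_{n+1}^2$ has coefficient $1/\ep_n$ in the Taylor
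series of
\[
y_1(t_1e_1+\dots+t_{n+1}e_{n+1}).
\]

Choose $\rho>0$ and $C>0$ such that $y_1$ is holomorphic and bounded by $C$ on
the ball of radius $\rho$. The above function is then bounded by $C$ on the
polydisc $|t_i|<\rho/R_n$. Cauchy's inequality gives
\[
(nR_n)^{n+1}=1/\ep_n\le C\,(R_n/\rho)^{n+1}.
\]
Thus $(n\rho)^{n+1}\le C$ for all $n$, a contradiction.
\end{proof}

\section{Applications to initial ideals and arc spaces}

Let $A$ be the ring (a), and let $P:=k[x_\lambda\mid\lambda\in\Lambda]$. For an
ideal $\mathfrak a\subset A$, the \emph{initial ideal}
$\ini(\mathfrak a)\subset P$ is generated by the lowest homogeneous components of
the nonzero elements of $\mathfrak a$. If $\ini(\mathfrak a)$ is finitely
generated, then $\mathfrak a$ is finitely generated and is closed for the
filtration by order \cite[Proposition~2.7]{CdFD22}. The first part of
\cite[Question~2.8]{CdFD22} asks whether every finitely generated ideal has a
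finitely generated initial ideal. The answer is negative.

\begin{corollary}
The ideal $\ini(I)$ is not finitely generated.
\end{corollary}

\begin{proof}
Suppose that it is. Then $I$ is closed. Moreover some $x_n$ does not appear in a
finite set of generators of $\ini(I)$, and hence is a nonzerodivisor in
$P/\ini(I)$. By Theorem~\ref{t:ass}, there is $y\notin I$ with $x_ny\in I$. As
$I$ is closed, we may choose $y$ of maximal order in its class modulo $I$. Its
lowest homogeneous component $y_0$ is then not in $\ini(I)$, while
$x_ny_0\in\ini(I)$. This is a contradiction.
\end{proof}

\begin{corollary}
Let $X$ be a variety of positive dimension over $k$, with arc space $X_\infty$.
Let $\alpha\in X_\infty(k)$ be an arc whose generic point lies in the smooth
locus of $X$. Then the completed local ring $R$ of $X_\infty$ at $\alpha$ is not
coherent.
\end{corollary}

\begin{proof}
By the theorem of Drinfeld, Grinberg, and Kazhdan \cite{GK00,Dri02}, $R$ is the
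completed tensor product of a complete Noetherian local $k$-algebra with residue
field $k$ and of the ring $A$ in countably many variables. In particular there
are ring homomorphisms $A\to R\to A$ whose composition is the identity. The
second one maps the relations among $x_1^2,x_2^4,h$ over $R$ onto the relations
over $A$. By Theorem~\ref{t:noncoherent}, the former cannot be finitely
generated.
\end{proof}

The finiteness of the resolution of $I$ breaks down at the first possible step.
Our construction does not decide whether it can break down only at a later one.

\begin{question}
Let $A$ be one of the rings (a), (b), (c). Does every finitely presented ideal of
$A$ have a finite resolution by free modules of finite rank?
\end{question}

\end{document}
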